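\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{G_{\mathrm a}}
\newcommand{\Gm}{G_{\mathrm m}}
\newcommand{\TTT}{\mathcal T}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
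\numberwithin{equation}{section}

\title{The Tic-Tac-Toe matroid is not algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Tic-Tac-Toe matroid has no algebraic representation over any field. In concrete terms, arrange nine field elements of total transcendence degree five in a $3\times3$ array, and call the union of a row and a column a cross. If eight of the nine crosses are circuit-hyperplanes, then a single transcendental element is algebraic over each row and over each column, and the ninth cross is dependent too.

The question goes back to Alfter and Hochst\"attler (1995). Its answer was known in characteristic zero, where an algebraic matroid must be linear. We settle it in every positive characteristic.

The main tools are the Group Configuration Theorem and the rigidity of the affine group, a combination taken from work of Boege and Yashfe. They force a hypothetical representation into an explicit normal form, which a short computation rules out.
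\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A matroid is \emph{algebraic} over a field $F$ if its elements can be labeled by elements of an extension of $F$ so that rank becomes transcendence degree. There is no algorithm for recognizing such matroids \cite{BY}, and even very small cases have remained undecided. The best known of these has nine elements.

Take the cells of a $3\times 3$ grid as the ground set. A \emph{cross} is the union of a row and a column, so there are nine crosses, each with five cells. The \emph{Tic-Tac-Toe matroid} $\TTT$ of Alfter and Hochst\"attler \cite{AH} is the matroid of rank five whose dependent five-element sets are exactly eight of the crosses (Figure~\ref{fig:crosses}). Each of these eight is a \emph{circuit-hyperplane}, that is, both a minimal dependent set and a flat of rank four. Our main result is the following.

\begin{theorem}\label{thm:intro}\leavevmode
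\begin{enumerate}
\item Let $F\subset K$ be fields with $K$ algebraically closed, and consider a $3\times3$ array of elements of $K$ of transcendence degree five over $F$. If eight of its crosses are circuit-hyperplanes, then some $s\in K$ is transcendental over $F$ and algebraic over $F(Z)$ for every row and every column $Z$.
\item A matroid of rank five on the grid in which eight crosses are circuit-hyperplanes and the ninth is a basis is not algebraic over any field. In particular, $\TTT$ is not algebraic.
\end{enumerate}
\end{theorem}

Interest in $\TTT$ arose from the question whether duals of algebraic matroids are algebraic. The dual of $\TTT$ violates the Ingleton--Main lemma \cite{IM}, whereas $\TTT$ itself is pseudomodular, so that the extension property of Dress and Lov\'asz \cite{DL} gives no obstruction \cite{AH}. This made $\TTT$ the standard candidate for a counterexample. The duality question was recently answered in the negative by Larson and Le \cite{LL}, and then in every positive characteristic by Grund \cite{Grund}, using other matroids.

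The matroid $\TTT$ is not linear, and hence not algebraic in characteristic zero \cite[Sect.~6.7]{Oxley}. In positive characteristic, small matroids have been examined by means of Frobenius flocks \cite{Bollen} and of extension properties from information theory \cite{BBFP,BFP,BF}. These studies did not decide the case of $\TTT$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.32]
\foreach \i in {1,2,3} {
  \foreach \j in {1,2,3} {
    \pgfmathtruncatemacro{\tone}{ifthenelse(\i*\j==9,15,50)}
    \pgfmathsetmacro{\pos}{4.6*(3*\i+\j)}
    \begin{scope}[shift={(\pos,0)}]
      \fill[black!\tone] (0,3-\i) rectangle (3,4-\i);
      \fill[black!\tone] (\j-1,0) rectangle (\j,3);
      \foreach \k in {0,1,2,3} {\draw (0,\k)--(3,\k); \draw (\k,0)--(\k,3);}
    \end{scope}
  }
}
\end{tikzpicture}
\caption{The nine crosses. In $\TTT$ the first eight are circuit-hyperplanes and the last is a basis. Up to permuting rows and columns, it does not matter which cross is the exception.}
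\label{fig:crosses}
\end{figure}

\subsection{Magic sums in algebraic matroids}

We call an element $s$ as in Theorem~\ref{thm:intro}(1) a \emph{magic sum}, after the example of a generic array whose three row sums and three column sums are all equal. For vectors in place of field elements, its existence is immediate. The first two rows span three-dimensional subspaces of a five-dimensional space, so these subspaces meet. The eight dependencies place the common vector in the span of every row and column, and this makes the ninth cross dependent.

For fields the first step fails, since two algebraically closed subfields of transcendence degree three in a field of transcendence degree five may meet only in the constants. In characteristic two there is even a configuration of subfields which has the ranks used in the linear argument and violates its conclusion (Remark~\ref{rem:example}).

We replace the missing intersection by algebraic groups. Evans and Hrushovski \cite{EH} brought the Group Configuration Theorem into the study of algebraic matroids. In positive characteristic the group it provides may be $\Ga$, whose many endomorphisms leave a great deal of freedom. The idea we take from Boege and Yashfe \cite{BY} is to remove this freedom by forcing the affine group $\Aff=\Gm\ltimes\Ga$ to appear: an additive map which is also homogeneous is a scalar multiple of a power of the Frobenius. They design a configuration that contains $\Aff$ in order to encode Diophantine equations. Here the configuration is given, and the work lies in finding the groups in it.

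\subsection{Overview of the proof}

Suppose that there is no magic sum. Let $R_i$ and $C_j$ be the rows and columns, and write the upper left $2\times2$ block as $\left(\begin{smallmatrix}x&y\\v&u\end{smallmatrix}\right)$.

In Section~\ref{sec:boards} we build a group configuration from the four crosses centered in this block. It gives a one-dimensional group $G$ and a point $z\in G$ such that, up to algebraic closure,
\begin{align*}
R_1&=(x,\,y,\,z), & C_2&=(y,\,u,\,z+A(x,u)),\\
C_1&=(x,\,v,\,z+B(y,v)), & R_2&=(u,\,v,\,z+A(x,u)+B(y,v)).
\end{align*}
At first $A$ and $B$ are multivalued algebraic functions. The third column allows us to turn them into rational maps on products of curves. It also supplies a large family of changes of variables carrying $A$ to $-B$, modulo sums of functions of one variable. The third row similarly carries $A$ to the transpose of $B$.

In Section~\ref{sec:affine} we deduce that the symmetry group of $A$ induces at least the affine group on each variable. This leaves two possibilities. A multiplicative one is excluded by the difference in sign between the third row and the third column. In the other, $G=\Ga$, and we can arrange that $A=xu$ and $B=yv$.

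In Section~\ref{sec:final} we write down $R_3$ and $C_3$ in these coordinates and show that they cannot have an entry in common. Characteristic two needs a separate argument at this point.

\section{Preliminaries}

Our references are \cite{Oxley} for matroids, \cite[Ch.~VIII]{LangAlgebra} and \cite[Ch.~III]{LangAG} for field theory, and \cite{Borel} for algebraic groups.

\subsection{Ranks and canonical bases}

Replacing the base field by its algebraic closure does not change transcendence degrees. So let $F$ be algebraically closed, and let $\KK$ be an algebraically closed extension of infinite transcendence degree. All other fields that we consider lie between $F$ and $\KK$ and have finite transcendence degree over $F$. Points of varieties have coordinates in $\KK$ and are treated as tuples.

We write $\acl(S)$ for the algebraic closure of $F(S)$ and $\rk(S)$ for its transcendence degree over $F$, and we put $\rk(S/T)=\rk(S,T)-\rk(T)$. Sets $S,S'$ are \emph{independent over $T$} if $\rk(S/S',T)=\rk(S/T)$; when $T$ is not mentioned it is $F$. They are \emph{interalgebraic} if $\acl(S)=\acl(S')$. A \emph{copy} of a tuple over a field $E$ is its image under an element of $\Aut(\KK/E)$.

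Let $t$ be a tuple and $E$ an algebraically closed field. Among the algebraically closed fields $E_0\subseteq E$ with $\rk(t/E_0)=\rk(t/E)$ there is a smallest one. It is the algebraic closure of the field of definition of the locus of $t$ over $E$. We call it the \emph{canonical base} $\Cb(t/E)$. The next lemma is standard.

\begin{lemma}\label{lem:basechange}
Let $L,M$ be algebraically closed fields and let $t$ be a tuple independent from $L\cup M$. Then $\acl(L,t)\cap\acl(M,t)=\acl(L\cap M,t)$.
\end{lemma}

\begin{proof}
If $s$ lies in the left side, then $(s,t)$ has rank $\rk(t)$ over each of $L$, $M$ and $\acl(L,M)$. Its canonical base over $\acl(L,M)$ therefore lies in $L\cap M$. So $\rk(s,t/L\cap M)=\rk(t)=\rk(t/L\cap M)$, and $s$ lies in the right side. The other inclusion is clear.
\end{proof}

An \emph{independent extension} of $F$ replaces $F$ by $\acl(t)$, where $t$ is a tuple independent from the elements under discussion. It preserves the ranks of all sets of these elements. By Lemma~\ref{lem:basechange} it also preserves the rank of $\acl(S)\cap\acl(S')$ for any two such sets.

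\begin{lemma}[Ingleton--Main \cite{IM}]\label{lem:IM}
Suppose that three algebraically closed fields have rank $2$ each, rank $3$ in pairs, and rank $4$ together. Then their intersection has rank $1$.
\end{lemma}

\subsection{Composita and fields of definition}

For fields $L,M$, the notation $LM$ means the compositum, with no algebraic closure taken. Suppose that $L$ and $M$ contain an algebraically closed field $E$ and are independent over it. Then they are linearly disjoint over $E$. By transitivity of linear disjointness,
\begin{equation}\label{eq:disjoint}
LM'\cap L'M=L'M'\qquad\text{whenever } E\subseteq L'\subseteq L \text{ and } E\subseteq M'\subseteq M.
\end{equation}
Another consequence is \emph{stationarity}: if $s',t'$ are copies of $s,t$ over $E$, and each of the pairs $(s,t)$ and $(s',t')$ is independent over $E$, then $(s',t')$ is a copy of $(s,t)$ over $E$.

A rational map between $F$-varieties with coefficients in $\KK$ has a smallest field of definition containing $F$, namely that of its graph. We refer to it as \emph{the} field of definition of the map.

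The following specialization argument is familiar from the model theory of difference fields \cite{CH}.

\begin{lemma}\label{lem:descent}
If a field $E$ is independent from $(s,t)$, then
\[\acl(E,s)\acl(E,t)\cap\acl(s,t)=\acl(s)\acl(t).\]
\end{lemma}

\begin{proof}
Write an element $\theta$ of the left side as $\rho(f,g)$, where $\rho$ is a rational function over $F$ and $f,g$ are tuples from $\acl(E,s)$ and $\acl(E,t)$. For a suitable tuple $\varepsilon$ from $E$, the entries of $f$ are roots of nonzero polynomials with coefficients in $F[\varepsilon,s]$, and those of $g$ are roots of nonzero polynomials with coefficients in $F[\varepsilon,t]$.

Let $W$ be the locus of $\varepsilon$ over $F$. Consider the points of $W$ at which these polynomials specialize to nonzero polynomials having roots $f^*,g^*$ with $\rho(f^*,g^*)$ defined and equal to $\theta$. They form a constructible set defined over $\acl(s,t)$. This set contains $\varepsilon$, which is generic in $W$ over $\acl(s,t)$. So it contains a dense open subset of $W$, and hence an $F$-point. At such a point $f^*$ lies in $\acl(s)$ and $g^*$ lies in $\acl(t)$. The other inclusion is clear.
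\end{proof}

\subsection{Group configurations}

We need only the one-dimensional case of the Group Configuration Theorem of Zilber and Hrushovski; see \cite{EH} and \cite[Sect.~2.2]{BY}.

\begin{theorem}\label{thm:groupconf}
Let $z_0,z_1,z_2,z_3,\alpha_0,\beta_0\in\KK$. Suppose that
\[\{z_0,z_1,\alpha_0\},\quad\{z_2,z_3,\alpha_0\},\quad\{z_1,z_2,\beta_0\},\quad\{z_3,z_0,\beta_0\}\]
are circuits and that all other triples are independent. After an independent extension of $F$, there are a connected one-dimensional algebraic group $G$ over $F$ and points $z,\alpha,\beta\in G$ such that the six given elements are interalgebraic, in order, with
\[z,\quad z+\alpha,\quad z+\alpha+\beta,\quad z+\beta,\quad\alpha,\quad\beta.\]
\end{theorem}

The group is $\Ga$, $\Gm$ or an elliptic curve, and we write it additively. By applying an automorphism that fixes the six elements, we can make the extension independent from any prescribed finite set.

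\section{Boards and their groups}\label{sec:boards}

In this section we attach a one-dimensional group and two rational maps to an array that has no magic sum.

\subsection{The basic setup}

Consider an array of elements of $\KK$,
\[(x_{ij})=\begin{pmatrix}x&y&a\\v&u&b\\c&d&e\end{pmatrix},\]
with rows $R_i$ and columns $C_j$. A position $(i,j)$, and the cross $R_i\cup C_j$, are called \emph{regular} if $(i,j)\ne(3,3)$.

\begin{definition}
The array is a \emph{board} if it has rank $5$ and every regular cross is a circuit-hyperplane of its algebraic matroid.
\end{definition}

Thus any four entries of a regular cross are independent and interalgebraic with the cross, and any entry outside the cross raises the rank to $5$. We use this without comment. In particular, each row and column has rank $3$, and two rows or two columns together have rank $5$.

\begin{notation}\label{not:E}
Put $E=\acl(C_3)$ and $E'=\acl(R_3)$, and
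\begin{align*}
E_1&=\acl(E,R_1)=\acl(E,x)=\acl(E,y), & E_2&=\acl(E,R_2)=\acl(E,u)=\acl(E,v),\\
E_1'&=\acl(E',C_1)=\acl(E',x)=\acl(E',v), & E_2'&=\acl(E',C_2)=\acl(E',u)=\acl(E',y).
\end{align*}
The fields $E_1,E_2$ have rank $1$ each and rank $2$ together over $E$, so they are independent over $E$. Likewise $E_1',E_2'$ are independent over $E'$.
\end{notation}

For a regular position let $L_{ij}=\acl(R_i)\cap\acl(C_j)$. This field contains $x_{ij}$ and has rank at most $3+3-4=2$.

\begin{lemma}\label{lem:dichotomy}
The eight fields $L_{ij}$ of a board have the same rank. If this rank is $2$, then the board has a magic sum.
\end{lemma}

\begin{proof}
Take rows $i\ne k$ and columns $j\ne l$ whose four intersections are regular positions. The entry $x_{kl}$ is independent from $R_i\cup C_j$, so Lemma~\ref{lem:basechange} gives
\[\acl(R_i,C_l)\cap\acl(R_k,C_j)=\acl(R_i,x_{kl})\cap\acl(C_j,x_{kl})=\acl(L_{ij},x_{kl}).\]
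The field on the left thus has rank $\rk(L_{ij})+1$, and by symmetry also rank $\rk(L_{kl})+1$. So $\rk(L_{ij})=\rk(L_{kl})$. Applying this to consecutive positions in the list
\[32,\ 11,\ 23,\ 12,\ 21,\ 13,\ 22,\ 31\]
proves the first assertion.

Suppose the rank is $2$. The entry $x\in L_{11}$ lies in neither $L_{12}$ nor $L_{21}$. Hence $\acl(L_{11},L_{12})=\acl(R_1)$ and $\acl(L_{11},L_{21})=\acl(C_1)$, and the three fields together have rank $4$. The fields $L_{12}$ and $L_{21}$ are distinct, as $v\notin\acl(R_1)$. Both lie in $\acl(R_1,C_1)\cap\acl(R_2,C_2)$, so $\rk(L_{12},L_{21})=3$. Lemma~\ref{lem:IM} gives a transcendental $s\in L_{12}\cap L_{21}$. It is algebraic over each of $R_1,R_2,C_1,C_2$. Therefore it also lies in $E_1\cap E_2=E$ and in $E_1'\cap E_2'=E'$.
\end{proof}

Call a board \emph{thin} if $L_{ij}=\acl(x_{ij})$ at every regular position. Our aim is to show that thin boards do not exist. A thin board stays thin under independent extensions of $F$, and when entries are replaced by interalgebraic elements.

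\begin{lemma}\label{lem:cb}
In a thin board, $\Cb(R_1/E)=E$. Moreover, each of $\Cb(x,y/E)$, $\Cb(u,v/E)$ and $\Cb(x,v/E')$ has rank at least $2$.
\end{lemma}

\begin{proof}
Let $t$ be $R_1$ or $(x,y)$, and let $M=\Cb(t/E)$. Since $\rk(t/M)=1$, we have
\[\rk(M)=\rk(t,M)-1\ge\rk(t)-1.\]
Equality would imply $M\subseteq\acl(t)\cap E=\acl(t)\cap\acl(a)$. This is impossible, because the last field has rank $\rk(t)-2$ in both cases. So $\rk(M)\ge\rk(t)$. The other two assertions follow in the same way from $L_{23}=\acl(b)$ and $L_{31}=\acl(c)$.
\end{proof}

\subsection{Recovering a group}

\begin{definition}
Let $G$ be a connected one-dimensional algebraic group over $F$. A \emph{$G$-labeling} of a board is a triple $(z,\alpha,\beta)$ of points of $G$ such that $\alpha\in G(\acl(x,u))$, $\beta\in G(\acl(y,v))$, and
\begin{align*}
\acl(R_1)&=\acl(x,y,z), & \acl(C_2)&=\acl(y,u,z+\alpha),\\
\acl(C_1)&=\acl(x,v,z+\beta), & \acl(R_2)&=\acl(u,v,z+\alpha+\beta).
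\end{align*}
\end{definition}

\begin{remark}\label{rem:modify}
Labelings can be modified in two ways.
\begin{enumerate}
\item Given an isogeny $G\to G'$ over $F$, a triple in $G$ is a labeling if and only if its image is.
\item For $f\in G(\acl(x))$ and $g\in G(\acl(u))$, the triple $(z-f,\alpha+f+g,\beta)$ is again a labeling. So is $(z-f,\alpha,\beta+f+g)$ for $f\in G(\acl(y))$ and $g\in G(\acl(v))$.
\end{enumerate}
In a thin board we cannot have $\alpha=0$, since $z$ would then be algebraic over $L_{12}=\acl(y)$. By (2) it follows that $\alpha\notin G(\acl(x))+G(\acl(u))$. Similarly $\beta\notin G(\acl(y))+G(\acl(v))$.
\end{remark}

\begin{theorem}\label{thm:labeling}
After an independent extension of $F$, every thin board has a labeling.
\end{theorem}

\begin{proof}
With indices modulo $4$, put
\[(t_0,t_1,t_2,t_3)=(x,y,u,v),\qquad(P_0,P_1,P_2,P_3)=(R_1,C_2,R_2,C_1).\]
Then $P_j$ consists of $t_j$, $t_{j+1}$ and a third entry. The tuple $(P_j,t_{j+2},t_{j+3})$ has rank $5$, and
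\begin{equation}\label{eq:cyclic}
\acl(P_j,t_{j+2})=\acl(P_j,P_{j+1})=\acl(P_{j+1},t_j).
\end{equation}

\begin{claim}
After an independent extension of $F$, there are $z_0,\dots,z_3\in\KK$ with
\begin{equation}\label{eq:zi}
\acl(P_i)=\acl(t_i,t_{i+1},z_i),\qquad\acl(t_i,t_{i+2},z_i)=\acl(t_i,t_{i+2},z_{i+1}).
\end{equation}
\end{claim}

\begin{proof}
Choose $t_0',\dots,t_3'$ algebraically independent over the board. Let $\sigma_i$ be an automorphism of $\KK$ over $\acl(P_i,P_{i+1})$ that sends $t_{i+3}$ to $t_{i+3}'$, and put
\[P_i^+=\sigma_{i-1}(P_{i+1}),\qquad P_i^-=\sigma_i(P_{i+3}).\]
These are copies of $P_{i+1}$ and $P_{i+3}$ over $\acl(P_i)$. Over this field, $P_{i+1}$ and $P_{i+3}$ are interalgebraic with $t_{i+2}$ and $t_{i+3}$, while $P_i^+$ and $P_i^-$ are interalgebraic with $t_{i+2}'$ and $t_{i+3}'$. Both pairs are therefore independent over $\acl(P_i)$. By stationarity, some automorphism $\tau_i$ over $\acl(P_i)$ sends $(P_{i+1},P_{i+3})$ to $(P_i^+,P_i^-)$. The tuple $\tau_i(P_{i+2})$ consists of $t_{i+2}'$, $t_{i+3}'$ and a third element, which we call $z_i$.

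Apply $\tau_i$ to \eqref{eq:cyclic} for $j=i,i+1,i+2$, and apply $\sigma_i$ to it for $j=i+2$. Then replace $F$ by $\acl(t_0',\dots,t_3')$. The four resulting equalities read
\begin{align*}
\acl(P_i)&=\acl(P_i^+,t_i), & \acl(P_i^+)&=\acl(z_i,t_{i+1}),\\
\acl(z_i,t_i)&=\acl(P_i^-), & \acl(P_{i+1}^+,t_i)&=\acl(P_i^-,t_{i+2}).
\end{align*}
Substituting the second and third into the first and fourth gives \eqref{eq:zi}.
\end{proof}

By \eqref{eq:zi}, the elements $x,y,u,v,z_i$ are independent for each $i$. Also $z_i$ and $z_{i+1}$ are independent. Otherwise $z_i$ would lie in $\acl(P_i)\cap\acl(P_{i+1})$, which equals $\acl(t_{i+1})$ because the board is thin.

\begin{claim}
The fields $\acl(x,u)$, $\acl(z_0,z_1)$ and $\acl(z_2,z_3)$ share a transcendental element $\alpha_0$.
\end{claim}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:IM}. By \eqref{eq:zi}, both $(x,u,z_0,z_1)$ and $(x,u,z_2,z_3)$ have rank $3$. The element $z_3$ lies in $\acl(y,v,z_0)$ but not in $\acl(z_0)$, and $(y,v)$ is independent from $(x,u,z_0)$. Hence $z_3\notin\acl(x,u,z_0)$, and the three fields together have rank $4$. Finally, $z_2,z_3\in\acl(y,v,z_0,z_1)$, and $(y,v)$ is independent from $(x,u,z_0,z_1)$. So
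\[\rk(z_2,z_3/z_0,z_1)=\rk(z_2,z_3/x,u,z_0,z_1)=1,\]
which gives $\rk(z_0,z_1,z_2,z_3)=3$.
\end{proof}

Shifting the indices by one gives a transcendental $\beta_0$ in $\acl(y,v)\cap\acl(z_1,z_2)\cap\acl(z_3,z_0)$. Each triple $(\alpha_0,\beta_0,z_i)$ is independent, so the four triples listed in Theorem~\ref{thm:groupconf} are circuits. Any other triple has all six elements in its algebraic closure, by way of these circuits, and is therefore independent. Theorem~\ref{thm:groupconf} and the first half of \eqref{eq:zi} now give a labeling.
\end{proof}

Writing $\alpha+\beta=(z+\alpha+\beta)-z$ and $\alpha-\beta=(z+\alpha)-(z+\beta)$, we see that every labeling satisfies
\begin{equation}\label{eq:third}
\alpha+\beta\in G(E_1)+G(E_2),\qquad\alpha-\beta\in G(E_1')+G(E_2').
\end{equation}

\subsection{Passing to rational maps}

Curves are smooth, projective, irreducible and defined over $F$. For a rational map $A\colon X\times U\rat G$ on a product of curves, put
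\[\Delta A(x,x';u,u')=A(x,u)-A(x',u)-A(x,u')+A(x',u').\]
Call $A$ \emph{split} if it is the sum of a rational map on $X$ and one on $U$. For any point $(x_0,u_0)$ in the domain of $A$, the map $A-\Delta A(\cdot,x_0;\cdot,u_0)$ is split. Hence $A$ is split if and only if $\Delta A=0$, and a split map defined over $F$ has a splitting over $F$.

\begin{definition}
A rational map $A\colon X\times U\rat G$ over $F$ is \emph{reduced} if, for generic points $x\in X$ and $u\in U$, the fields of definition of $\Delta A(x,\cdot\,;\cdot,\cdot)$ and $\Delta A(\cdot,\cdot\,;u,\cdot)$ are $F(x)$ and $F(u)$.
\end{definition}

In particular, a reduced map is not split.

\begin{lemma}\label{lem:reduce}
A non-split rational map $A\colon X\times U\rat G$ over $F$ differs by a split map from the pullback of a reduced map along finite $F$-morphisms of curves $X\to\bar X$ and $U\to\bar U$.
\end{lemma}

\begin{proof}
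Let $x,x',u,u'$ be independent generic points, and let $\delta=\Delta A(x,x';u,u')$. Fixing one of the four arguments at a time gives four rational maps. Denote their fields of definition by $k\subseteq F(x)$, $k'\subseteq F(x')$, $l\subseteq F(u)$ and $l'\subseteq F(u')$. Then $\delta$ is rational over $k\,F(x',u,u')$, and similarly for the other three fields. Repeated use of \eqref{eq:disjoint} gives $\delta\in G(kk'll')$.

If $k=F$, then $\Delta A$ does not depend on its first argument, and setting $x=x'$ shows $\Delta A=0$. So $k\ne F$, and likewise $l\neq F$. The inclusions of $k$ and $l$ thus define finite morphisms $X\to\bar X$ and $U\to\bar U$. Exchanging $x$ with $x'$, or $u$ with $u'$, only changes the sign of $\delta$, so $k'$ and $l'$ define the same morphisms. Hence $\Delta A$ descends to a rational map $D$ on $\bar X^2\times\bar U^2$.

Let $\bar A=D(\cdot,x_0;\cdot,u_0)$ for a general $F$-point $(x_0,u_0)$. Its pullback differs from $A$ by a split map, so $\Delta\bar A=D$. A field of definition for a map is also one for its pullback, so $\bar A$ is reduced by the choice of $k$ and $l$.
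\end{proof}

In the next statement and its later use, we allow $x,y,u,v$ to be replaced by interalgebraic points of curves. This affects none of the algebraically closed fields attached to the board.

\begin{proposition}\label{prop:rational}
If a thin board has a labeling, then it has one of the form $(z,A(x,u),B(y,v))$, where $x,y,u,v$ are generic points of curves $X,Y,U,V$, and $A\colon X\times U\rat G$ and $B\colon Y\times V\rat G$ are reduced.
\end{proposition}

\begin{proof}
Let $\sigma\in\Aut(\KK/E_1E_2)$. It fixes $x,y,u,v$, and it fixes $\alpha+\beta$ by \eqref{eq:third}. Therefore
\[\sigma\alpha-\alpha=\beta-\sigma\beta\in G(\acl(x,u)\cap\acl(y,v))=G(F).\]
It follows that $\sigma\mapsto\sigma\alpha-\alpha$ is a homomorphism to $G(F)$. Its image is finite, because $\alpha$ is algebraic over $E_1E_2$. Replace $G$ by its quotient by this image, as Remark~\ref{rem:modify}(1) allows. Now every $\sigma$ fixes $\alpha$ and $\beta$. The field $E_1E_2$ is perfect, being a compositum of perfect fields, so $\alpha,\beta\in G(E_1E_2)$.

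The field $E$ is independent from $(x,u)$, and also from $(y,v)$. By Lemma~\ref{lem:descent},
\[\alpha\in G(\acl(x)\acl(u)),\qquad\beta\in G(\acl(y)\acl(v)).\]
Finitely generated subfields of $\acl(x)$, $\acl(y)$, $\acl(u)$, $\acl(v)$ suffice here, and we take them to be function fields of curves. Then $\alpha=A(x,u)$ and $\beta=B(y,v)$ for rational maps $A,B$ over $F$. By Remark~\ref{rem:modify} neither map is split. Lemma~\ref{lem:reduce} and Remark~\ref{rem:modify}(2) make them reduced.
\end{proof}

For reduced maps, the correspondences given by the third row and column are isomorphisms of curves.

\begin{proposition}\label{prop:iso}
In the situation of Proposition~\ref{prop:rational} the following hold.
\begin{enumerate}
\item There are isomorphisms $f\colon X\to Y$ and $g\colon U\to V$ over $E$ such that $f(x)=y$, $g(u)=v$, and $A+B\circ(f\times g)$ is split.
\item There are isomorphisms $f'\colon X\to V$ and $g'\colon U\to Y$ over $E'$ such that $A-B^{\mathsf T}\circ(f'\times g')$ is split, where $B^{\mathsf T}(v,y)=B(y,v)$.
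\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:third} we have $A(x,u)+B(y,v)=r_1+r_2$ with $r_i\in G(E_i)$. Choose copies $(x',y',r_1')$ of $(x,y,r_1)$ and $(u',v',r_2')$ of $(u,v,r_2)$ over $E$, such that $x,x',u,u'$ are independent over $E$. By stationarity, the equation remains true when either triple or both are replaced by their copies. The alternating sum of the four equations is
\begin{equation}\label{eq:delta}
\Delta A(x,x';u,u')=-\Delta B(y,y';v,v').
\end{equation}
The field $M=\acl(E,x',u,u')=\acl(E,y',v,v')$ is independent from $E_1$ over $E$. The left side of \eqref{eq:delta} is rational over $E_1(x',u,u')$, and the right side over $E(y)M$. By \eqref{eq:disjoint}, both are rational over $E(y)(x',u,u')$. As $(x',u,u')$ is generic over $E_1$, this says that $\Delta A(x,\cdot\,;\cdot,\cdot)$ is defined over $E(y)$. Since $A$ is reduced, $F(x)\subseteq E(y)$.

The same argument applies with the roles of the variables exchanged. It gives $E(x)=E(y)$ and $E(u)=E(v)$, and these equalities define $f$ and $g$. Being copies over $E$, the primed points satisfy $f(x')=y'$ and $g(u')=v'$. So \eqref{eq:delta} says that $\Delta(A+B\circ(f\times g))$ vanishes at a generic point. This proves (1).

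For (2), use the second half of \eqref{eq:third}, with $E'$ in place of $E$ and the reduced map $-B^{\mathsf T}$ in place of $B$.
\end{proof}

\section{Affine symmetry}\label{sec:affine}

\subsection{Maps with many symmetries}

For a rational map $A\colon\PP^1\times\PP^1\rat G$ over $F$, let
\[H_A=\{h\in\PGL_2\times\PGL_2\mid A\circ h-A\text{ is split}\}.\]
This is the stabilizer of $\Delta A$, so it is a closed subgroup defined over $F$. Call an irreducible curve in $\PP^1\times\PP^1$ \emph{oblique} if it is not a fiber of either projection. A split map to $\Ga$ has no pole along an oblique curve. A map to $\Gm$ is split if and only if its divisor has no oblique component.

Below, $p$ is the characteristic of $F$ if this is positive, and $p=1$ otherwise. An \emph{additive polynomial} is one of the form $\sum_i c_it^{p^i}$.

\begin{proposition}\label{prop:classify}
Suppose that $A$ is not split and that both projections of $H_A$ to $\PGL_2$ have dimension at least $2$. Then one of the following holds.
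\begin{enumerate}
\item $G\simeq\Gm$, and the divisor of $A$ has exactly one oblique component.
\item $G\simeq\Ga$, and in suitable affine coordinates over $F$ the map $A$ differs from $\Lambda(x^qu^{q'})$ by a split map. Here $\Lambda$ is a nonzero additive polynomial over $F$, and $q,q'$ are powers of $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rational maps from $\PP^1\times\PP^1$ to an elliptic curve are constant, so $G$ is $\Ga$ or $\Gm$.

Let $S$ be a Borel subgroup of the identity component of $H_A$. Surjective homomorphisms of connected linear groups carry Borel subgroups onto Borel subgroups \cite[11.14]{Borel}. A connected subgroup of $\PGL_2$ of dimension at least $2$ is a Borel subgroup or the whole group. So in suitable affine coordinates $S\le\Aff\times\Aff$, and $S$ projects onto both factors.

Write $S=T\ltimes N$, with $T$ a torus and $N$ connected and unipotent \cite[10.6]{Borel}. Then $N$ is a subgroup of the translation group $\Ga^2$ that projects onto both factors. After moving the origin, $T$ is a subgroup of the scaling group $\Gm^2$ that projects onto both factors. Hence, for some nonzero integers $m,n$, the group $S$ contains all the scalings
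\begin{equation}\label{eq:scaling}
(x,u)\longmapsto(\lambda^mx,\lambda^nu),\qquad\lambda\in\Gm.
\end{equation}

\emph{Case 1: $N=\Ga^2$.} Then $\Delta A(x,x';u,u')=D(x-x',u-u')$ for a nonzero rational map $D$. The identity
\[\Delta A(x,x';u,u')+\Delta A(x',x'';u,u')=\Delta A(x,x'';u,u')\]
and its analogue in $u$ show that $D(s,t)$ is additive in each variable. An additive rational map on $\Ga$ is regular everywhere, since its domain is invariant under translations. There are no nontrivial homomorphisms $\Ga\to\Gm$, so $G=\Ga$. Thus $D$ is a polynomial in each variable, hence a polynomial, and it is a linear combination of monomials $s^{q}t^{q'}$ with $q,q'$ powers of $p$.

We now use homogeneity, as in the description of the automorphisms of $\Aff$ in \cite[Sect.~4.1]{BY}. Invariance under \eqref{eq:scaling} forces $mq+nq'=0$ for each monomial that occurs. So each is obtained from the one of lowest degree by raising it to a power of $p$. This gives $D=\Lambda(s^qt^{q'})$. Since $\Delta D=\Delta A$, we are in case (2).

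\emph{Case 2: $\dim N=1$.} View $N$ as a curve in the affine plane. It contains a point with both coordinates nonzero, and it is the closure of the orbit of this point under \eqref{eq:scaling}. It also contains the origin, so $m$ and $n$ have the same sign. We may assume $m,n>0$. Then $N$ consists of that orbit and the origin. It follows that each coset of $N$ meets the $x$-axis in exactly one point.

An $S$-invariant irreducible curve in the plane is a coset of $N$. Its point on the $x$-axis is fixed by \eqref{eq:scaling}, so the coset is $N$ itself. The connected group $S$ preserves each oblique component of the divisor of $A$ if $G=\Gm$, and of its polar divisor if $G=\Ga$. In either case, the closure of $N$ is the only possible oblique component. For $G=\Gm$ it must occur, as $A$ is not split, and we are in case (1).

It remains to exclude $G=\Ga$. Let $\Phi$ be an irreducible polynomial defining $N$. Then $\Phi\circ h=\chi(h)\Phi$ for a character $\chi$ of $S$. This character is trivial on $N$, and on \eqref{eq:scaling} it is a positive power of $\lambda$. Suppose that $A$ has a pole of order $r>0$ along $N$, and let $\rho\ne0$ be the restriction of $\Phi^rA$ to $N$. For $h\in S$ the map $A\circ h-A$ has no pole along $N$, so $\rho\circ h=\chi(h)^r\rho$. Taking $h\in N$ shows that $\rho$ is constant. Then $\chi^r=1$, which is false.

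So $A$ has poles only along fibers. Each polar component of $\Delta A$ in affine four-space is then a hyperplane on which one coordinate is constant. These finitely many hyperplanes are permuted by $S$, which is transitive on each coordinate, so there are none. Thus $\Delta A$ is a polynomial. It is invariant under a scaling with positive weights, hence constant, hence zero. This contradicts the assumption that $A$ is not split.
\end{proof}

\subsection{Recovering the multiplication}

\begin{theorem}\label{thm:normal}
After an independent extension of $F$, and after replacing $x,y,u,v$ by interalgebraic elements of $\KK$, every thin board has a $\Ga$-labeling of the form $(z,xu,yv)$.
\end{theorem}

\begin{proof}
Take a labeling as in Theorem~\ref{thm:labeling} and Proposition~\ref{prop:rational}, and isomorphisms as in Proposition~\ref{prop:iso}. The locus of $(x,y)$ over $E$ is the graph of $f$. By Lemma~\ref{lem:cb}, the field of definition of $f$ has rank at least $2$, and the same holds for $g$. The isomorphisms between two curves of positive genus form an $F$-scheme of dimension at most $1$. So all four curves have genus zero, and we identify them with $\PP^1$.

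The set
\[J=\{h\in\PGL_2\times\PGL_2\mid A+B\circ h\text{ is split}\}\]
is a coset of $H_A$, is defined over $F$, and contains $(f,g)$. Each of its two projections contains a point of rank at least $2$, and so has dimension at least $2$. The same is then true of $H_A$, and Proposition~\ref{prop:classify} applies.

Suppose that case (1) holds, and let $r\ne0$ be the multiplicity of the oblique component in the divisor of $A$. By Proposition~\ref{prop:iso}(1), the divisor of $B$ has exactly one oblique component, of multiplicity $-r$. By Proposition~\ref{prop:iso}(2), this multiplicity is $r$. This is a contradiction.

So $G=\Ga$ and $A=\Lambda(x^qu^{q'})$ up to a split map. The set $J$ has an $F$-point, which we use to transport the affine coordinates of $X,U$ to $Y,V$. Then $B=-\Lambda(y^qv^{q'})$ up to a split map. Replace $x,u,y,v$ by $x^q,u^{q'},y^q,-v^{q'}$, and remove the split terms by Remark~\ref{rem:modify}(2). This gives a labeling $(\tilde z,\Lambda(xu),\Lambda(yv))$. Finally choose $z$ with $\Lambda(z)=\tilde z$, and apply Remark~\ref{rem:modify}(1) to the isogeny $\Lambda$.
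\end{proof}

\section{Non-algebraicity}\label{sec:final}

In the next two lemmas we consider a thin board with a labeling $(z,xu,yv)$, and compute the fields $E=\acl(C_3)$ and $E'=\acl(R_3)$. The contradiction will come from their common element $e$.

\begin{lemma}\label{lem:lines}
There are $w,\xi,\eta,\zeta\in E$ and $w',\xi',\eta',\zeta'\in E'$ with $ww'\ne0$ and
\begin{align}
x&=wy+\xi, & v&=\eta-wu, & z&=\zeta-\eta y,\label{eq:col}\\
x&=w'v+\xi', & y&=\eta'+w'u, & z&=\zeta'-w'uv.\label{eq:row}
\end{align}
Consequently
\begin{align}
2ww'u&=\xi'+w'\eta-\xi-w\eta',\label{eq:linear}\\
ww'u^2&=\zeta-\zeta'-\eta\eta'.\label{eq:quadratic}
\end{align}
\end{lemma}

\begin{proof}
Put $r=z+xu+yv$. Then $x,y,z\in E_1$ and $u,v,r\in E_2$, so by linear disjointness the equation $xu+yv=r-z$ holds in $E_1\otimes_EE_2$. Every $E$-linear map $\varphi\colon E_2\to E$ with $\varphi(1)=0$ therefore satisfies
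\[x\varphi(u)+y\varphi(v)=\varphi(r)\in E.\]
As $x\notin E$, the elements $1,u,v$ must be linearly dependent over $E$. As $u,v\notin E$, this gives $v=\eta-wu$ with $w\ne0$. Choosing $\varphi(u)=1$ shows that $\xi=x-wy$ lies in $E$. Finally, $\zeta=z+\eta y=r-\xi u$ lies in $E_1\cap E_2=E$. This proves \eqref{eq:col}.

For \eqref{eq:row}, repeat the argument over $E'$ with $(x,y,z;u,v,r)$ replaced by
\[(x,\ v,\ z+yv;\ u,\ -y,\ z+xu),\]
and name the resulting constants $w',\xi',-\eta',\zeta'$. Equating the two expressions for $x$ and the two for $z$, and substituting for $v$ and $y$, gives \eqref{eq:linear} and \eqref{eq:quadratic}.
\end{proof}

\begin{lemma}\label{lem:rank3}
We have $E=\acl(w,\xi,\eta)$ and $\rk(w',\xi')=2$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cb}, combined with \eqref{eq:col} and \eqref{eq:row}, gives
\[E=\acl(w,\xi,\eta,\zeta),\qquad\rk(w,\eta)=2,\qquad\rk(w',\xi')=2.\]
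The point $P=(x,y,z)$ is interalgebraic with $R_1=(x,y,a)$. So its locus over $\acl(a)$ is an irreducible surface $\Sigma$ in affine three-space. Its locus over $E$ is the line given by the first and third equations of \eqref{eq:col}. This line lies in $\Sigma$, because $a\in E$.

Let $P'$ be a copy of $P$ over $E$, independent from $P$ over $E$. The two points determine the line, so $E\subseteq\acl(P,P')$ and $\rk(P,P'/a)=\rk(E/a)+2=4$. Thus $(P,P')$ is a generic point of $\Sigma\times\Sigma$ over $\acl(a)$. The condition that $tP+(1-t)P'\in\Sigma$ for all $t$ is closed, so it holds for all pairs of points of $\Sigma$. Hence $\Sigma$ is a plane.

Since $x,y$ are independent over $a$, the plane has an equation $z=\lambda x+\mu y+\nu$ over $\acl(a)$. Substituting \eqref{eq:col} and comparing coefficients of $y$ gives $\eta=-\lambda w-\mu$ and $\zeta=\lambda\xi+\nu$. So $E=\acl(a,w,\xi)$. Moreover, $\eta$ lies in $\acl(a,w)$ but not in $\acl(w)$, so $a\in\acl(w,\eta)$ by the exchange property.
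\end{proof}

\begin{theorem}[Theorem~\ref{thm:intro}(1)]\label{thm:main}
Every board has a magic sum.
\end{theorem}

\begin{proof}
If not, there is a thin board by Lemma~\ref{lem:dichotomy}. By Theorem~\ref{thm:normal} we may assume that it has a labeling $(z,xu,yv)$, so the two preceding lemmas apply.

By \eqref{eq:quadratic} the field $\acl(E,E')$ contains $u$. By \eqref{eq:col} and \eqref{eq:row} it then contains $v,y,x,z$, so it has rank $5$. The fields $E$ and $E'$ have rank $3$ and both contain $k=\acl(e)$. They are therefore independent, and hence linearly disjoint, over $k$.

\emph{Suppose that the characteristic is not $2$.} The field $L=k(w,\xi,\eta,\zeta)$ is finitely generated and transcendental over $k$, so it has a nonzero $k$-derivation $\partial\colon L\to L$. By linear disjointness, $\partial$ extends to a derivation of $LE'$ that vanishes on $E'$. By \eqref{eq:linear} we have $u\in LE'$. Differentiating \eqref{eq:linear} and \eqref{eq:quadratic} gives
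\begin{align*}
2ww'\,\partial u&=w'\,\partial\eta-\partial\xi-(\eta'+2w'u)\,\partial w,\\
\partial\zeta&=\eta'\,\partial\eta+w'u^2\,\partial w+2ww'u\,\partial u.
\end{align*}
Substitute the first equation into the second and use $y=\eta'+w'u$. The result is
\[\partial\zeta=y\,\partial\eta-u\,\partial\xi-yu\,\partial w.\]
The four derivatives lie in $E$, while $y$ and $u$ are algebraically independent over $E$. So all four vanish, contrary to $\partial\ne0$.

\emph{Suppose that the characteristic is $2$.} Then \eqref{eq:linear} says that $(\xi',\eta',1,w')$ is an $E'$-linear relation among $1,w,\xi,\eta$. By Lemma~\ref{lem:rank3} we have $\rk(w,\xi,\eta/k)=2$, so the space of $k$-linear relations among these four elements has dimension at most $1$. By linear disjointness, it spans the space of $E'$-linear relations. Hence $(\xi',\eta',1,w')$ is proportional to a vector in $k^4$, which forces $w',\xi'\in k$. This contradicts $\rk(w',\xi')=2$.
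\end{proof}

\begin{corollary}[Theorem~\ref{thm:intro}(2)]
The ninth cross of a board is dependent. In particular, $\TTT$ is not algebraic.
\end{corollary}

\begin{proof}
Let $s$ be a magic sum. Since $s\in\acl(R_1)$ and $e\notin\acl(R_1)$, the elements $s,e$ are independent. Both lie in $\acl(R_3)\cap\acl(C_3)$, so $\rk(R_3,C_3)\le3+3-2=4$. After permuting rows and columns, an algebraic representation of a matroid as in Theorem~\ref{thm:intro}(2) would be a board with $\rk(R_3,C_3)=5$.
\end{proof}

\begin{remark}\label{rem:example}
It matters that the fields attached to the rows and columns are generated by the entries of the array. In characteristic two, take independent elements $x,y,z,u,v$ and put
\begin{align*}
\hat R_1&=\acl(x,\ y,\ z), & \hat C_1&=\acl(x,\ v,\ z+yv),\\
\hat R_2&=\acl(u,\ v,\ z+xu+yv), & \hat C_2&=\acl(y,\ u,\ z+xu),\\
\hat R_3&=\acl(x+v,\ y+u,\ z+uv), & \hat C_3&=\acl(x+y,\ u+v,\ z+(u+v)y).
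\end{align*}
This is the solution of \eqref{eq:col} and \eqref{eq:row} with $w=w'=1$. The six fields have rank $3$, and $\rk(\hat R_i,\hat C_j)=4$ at the eight regular positions. For all nine positions, $\hat R_i\cap\hat C_j$ contains the $(i,j)$ entry of
\[\begin{pmatrix}x&y&x+y\\v&u&u+v\\x+v&y+u&x+y+u+v\end{pmatrix},\]
and the last entry does not lie in $\hat R_1$. Nevertheless $\rk(\hat R_3,\hat C_3)=5$, by \eqref{eq:quadratic}. The term $u^2$ responsible for this is reminiscent of the sign in the Mermin--Peres magic square \cite{Mermin}.
\end{remark}

\end{document}
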